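# Regularly alternating spin-½ XY chains beyond the exact solution: The number and the order of the quantum phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-½ anisotropic XY chain in a transverse field, with parameters of arbitrary period $p$, and add any weak finite-range interaction that preserves the period and the spin-flip symmetry. In general the chain is then no longer a free-fermion system. Using a convergent renormalization group we determine all its field-driven quantum phase transitions. At distance $\epsilon$ from a critical field the gap is of order $|\epsilon|^j$ and the ground-state energy has the singularity $\epsilon^{2j}\ln|\epsilon|$. The integers $j$ of all critical fields add up to at most $2p$. If the $x$ and $y$ exchanges on a bond never have opposite signs, as in the transverse Ising chain, only second- and fourth-order transitions occur, and we find exactly which numbers of them are possible. Without this condition every even order up to $2p$ occurs.

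## I. Introductory remarks

The Jordan–Wigner transformation turns the transverse Ising and XY chains into free fermions [1,2]. This remains true when the couplings and fields vary periodically, and the single transition of the uniform chain at positive field may then split into several [3,4,5]. Derzhko, Richter, Krokhmalskii and Zaburannyi [4] found that a transverse Ising chain of period $p$ has at most $2p$ critical fields. For $p=2,3$ they showed that the ground-state energy usually has the singularity $\epsilon^2\ln|\epsilon|$, and that special parameters give a fourth-order transition with $\epsilon^4\ln|\epsilon|$. XY chains with larger cells were solved in Ref. [5], where the type of singularity was examined numerically.

These results rest on the exact solution, which a small $s^z_ns^z_{n+1}$ or second-neighbor exchange destroys. Gap stability theorems for interacting fermions [6] do not reach the transitions, because the allowed interaction shrinks to zero with the gap.

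Critical behavior without an exact solution has been established for classical models close to the uniform square-lattice Ising model. This was done by Pinson and Spencer [7] and by Giuliani, Greenblatt and Mastropietro [8]. Later work treats weak quasiperiodic modulation [9] and spin correlations [10]. A different transition, in a number-conserving fermion chain, was analyzed in Ref. [11]. We know of no corresponding result on the number and order of the transitions of a modulated quantum chain.

In the present paper we obtain such a result for every period and every strength of modulation. We construct an analytic renormalized mass (Section II), express the gap and the ground-state energy through it (Section III), and count its zeros (Section IV). The irrelevance of the quartic term is the mechanism of Refs. [7,8], and the treatment of irrelevant terms follows Ref. [12].

We close this Section with the notation and the precise statements. On a ring of $N=pL$ sites, with $L$ even, let

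$$H=\sum_n(\Omega+\Delta\Omega_n)s^z_n+\sum_n\left(2I^x_ns^x_ns^x_{n+1}+2I^y_ns^y_ns^y_{n+1}\right)+\lambda H_{\rm int}.\tag{1.1}$$

The real parameters $\Delta\Omega_n,I_n^x,I_n^y$ have period $p$. The operator $H_{\rm int}$ is the sum of the translates, by multiples of $p$, of a Hermitian operator that acts on finitely many sites and commutes with the parity $\mathcal P=\prod_n2s^z_n$. No other symmetry is assumed. Put $X=I_1^x\cdots I_p^x$ and $Y=I_1^y\cdots I_p^y$, and let $e$ be the ground-state energy per site as $L\to\infty$.

Introduce the Majorana operators

$$A_n=\sqrt2\,s^x_n\prod_{l<n}2s^z_l,\qquad B_n=\sqrt2\,s^y_n\prod_{l<n}2s^z_l .$$

Local operators commuting with $\mathcal P$ are polynomials in $s_n^z=-iA_nB_n$ and $2s^x_ns^x_{n+1}=-iB_nA_{n+1}$. Hence in the sector $\mathcal P=\pm1$ the operator $H$ coincides with an even, finite-range fermion Hamiltonian $H^\pm$. The boundary condition is antiperiodic for $H^+$ and periodic for $H^-$. We regard $H^\pm$ as operators on the whole Fock space. Their lowest eigenvalues are $E^\pm$, and $\Delta_L$ is the smaller of their two gaps. For $\lambda=0$ this is the gap studied in Ref. [4].

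**Theorem 1.** *Let $|X|\ne|Y|$. There is $\lambda_0>0$, depending on $H_{\rm int}$ and locally uniform in $\Delta\Omega_n,I^x_n,I^y_n$, such that the following holds for $|\lambda|<\lambda_0$.*

*(a) The function $e(\Omega)$ is real analytic on the whole real line except at finitely many critical fields. Each critical field $\Omega^\star$ carries an integer $j\ge1$, and these integers add up to at most $2p$. With $\epsilon=\Omega-\Omega^\star$,*

$$e=\text{analytic}+\mathcal A\,\epsilon^{2j}\ln|\epsilon|+O(|\epsilon|^{2j+1/2}),\qquad\mathcal A>0.\tag{1.2}$$

*The $n$th derivative of the remainder is $O(|\epsilon|^{2j+1/2-n})$. Thus the transition has order $2j$ in Ehrenfest's sense.*

*(b) At a noncritical field $\liminf_L\Delta_L>0$. The spin ring then has either one lowest level (paramagnetic phase) or two with exponentially small splitting (Ising phase). For large $L$ all other levels lie at least $\Delta_L/2$ higher. Near $\Omega^\star$ one has $c|\epsilon|^j\le\Delta_L\le C|\epsilon|^j$ for $L\ge L_0(\epsilon)$. The phase changes at $\Omega^\star$ if and only if $j$ is odd.*

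*(c) If $I^x_nI^y_n\ge0$ for all $n$, then $j\le2$, and each fourth-order point has the Ising phase on both sides. The numbers $n_2$ and $n_4$ of second- and fourth-order transitions satisfy*

$$n_2\ \text{even},\qquad n_2\ge2,\qquad n_2+2n_4\le2p.\tag{1.3}$$

**Theorem 2.** *Fix $p$ and $H_{\rm int}$, and let $|\lambda|$ be small. Every pair $(n_2,n_4)$ allowed by (1.3) occurs for some chain (1.1) with $I_n^y=0$. If the sign condition in (c) is dropped, every order $2,4,\dots,2p$ occurs.*

## II. Renormalization group approach

### A. The neighborhood of one free chain

Let $H_0=-i\sum A_nM_{nn'}B_{n'}$, where $M$ is real, of finite range and of period $p$, with Bloch matrix $M(k)$. Consider the family

$$H(t)=H_0+\sum_it_iH_i,$$

with finitely many even, Hermitian, finite-range $H_i$ of period $p$. Constant terms are dropped. Sections II and III prove the following statement.

**Proposition.** *(i) Suppose $\det M(k)\ne0$ for all real $k$. Then for small $t$ the energy $e(t)$ is analytic. For large $L$ the ground states of $H^\pm$ are unique, $\Delta_L\ge c$, and $E^\pm-Ne$ is exponentially small.*

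*(ii) Suppose the only real zero of $\det M(k)$ modulo $2\pi$ is a simple zero at $k=0$. Then there are real analytic functions $m$, $e_{\rm reg}$ and $\Gamma>0$ near $t=0$, with $m(0)=0$, such that*

$$e=e_{\rm reg}+\Gamma m^2\ln|m|+\rho .\tag{2.1}$$

*If $t$ is real and $m(t)\ne0$, then $\rho$ extends holomorphically to the small complex $t'$ with $|m(t')-m(t)|<c|m(t)|$, and $|\rho|\le C|m(t)|^{5/2}$ there. For such $t$ and $L\ge L_0(t)$, with $L_0$ locally bounded, the ground states of $H^\pm$ are unique, $E^\pm-Ne$ is exponentially small, and*

$$c|m(t)|\le\Delta_L\le C|m(t)|.\tag{2.2}$$

*If $H_1$ is the mass term (2.8) below, then $\partial m/\partial t_1\ne0$ at $t=0$.*

The mass term can always be adjoined to the family, and we do so.

### B. Grassmann representation and one integration step

Collect the $A$'s and $B$'s of a cell into a vector $\psi$ with $2p$ components. Then

$$H_0=\tfrac12\psi K\psi,\qquad K(k)=\begin{pmatrix}0&-iM(k)\\ iM(-k)^T&0\end{pmatrix},\qquad D(q)=i\omega+K(k),$$

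where $q=(\omega,k)$. A point $x$ consists of an imaginary time and a cell index, and $|x|$ is its $\ell^1$ length. The symbol $\int dx$ includes the sum over cells. Fields live on a torus with periods $\beta,L$ and are extended to the plane by their boundary conditions.

For an antisymmetric covariance $g$, the Gaussian expectation $\langle\cdot\rangle_g$ assigns to a monomial the Pfaffian of $g$. We write $\mu_g*F(\varphi)=\langle F(\varphi+\cdot)\rangle_g$. The Dyson series and Wick's theorem give, for either of $H^\pm$,

$$Z(t)={\rm Tr}\,e^{-\beta H(t)}=Z(0)\langle e^{V_t}\rangle_{D^{-1}},\qquad V_t=-\int_0^\beta\! d\tau\sum_it_iH_i(\psi(\tau)).\tag{2.3}$$

Here each monomial of $H_i$ is written with distinct Majorana operators, and equal-time contractions are antisymmetrized.

We call the factors of a monomial its legs. A covariance has *Pfaffian bound* $\gamma$ if

$$|{\rm Pf}[(u_i\cdot u_j)g_{ij}]|\le\gamma^n$$

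for any $n$ legs and any real unit vectors $u_i$. The constant may depend on the type of leg, in which case $\gamma^n$ becomes a product. We use three facts.

1. By Gram's inequality one may take $\gamma^2=(\beta L)^{-1}\sum_q\|g(q)\|$. For a leg with $l$ derivatives, insert the factor $|q|^{2l}$.
2. The thermal covariance of a quadratic Hamiltonian has $\gamma=1$ (compare Ref. [13]). Indeed, the Pfaffian is the time-ordered expectation of the operators $\sum_r(u_i)_r\psi^{(r)}$ in a system of independent copies labelled by $r$. These operators have norm at most 1, so Hölder's inequality for traces applies.
3. Pfaffian bounds add when covariances are added, by the expansion of the Pfaffian of a sum.

A leg $\Psi$ will be a field component with $l\le2$ derivatives, each being $\partial_\tau$ or the forward difference. Its dimension is $d=\frac12+l$. An *interaction* is a sum of terms

$$\int_{\rm torus}\!dx\int_{\rm plane}\!v(dy_2\cdots dy_n)\,\Psi_1(x)\Psi_2(x+y_2)\cdots\Psi_n(x+y_n),$$

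with $n\ge2$ even and $v$ a complex measure. Let $|y|$ be the time extent plus the space extent of $\{0,y_2,\dots,y_n\}$. For $h=0,1,\dots$ define

$$\|V\|_h=\sum_{\rm terms}b^n\,2^{h(2-d_1-\dots-d_n)}\int|v|(dy)\,e^{\kappa2^{-h}|y|}.\tag{2.4}$$

Let $\|\cdot\|'_h$ be the same norm with $b/\sqrt2$ and $3\kappa/4$ in place of $b$ and $\kappa$. In Section II, constants $C,c$ do not depend on $b$ or $h$ unless indicated.

**Lemma 1.** *Suppose that on the plane the covariance of two legs is bounded by $\gamma^22^{-h(d+d')}e^{-2\kappa2^{-h}|x|}$. Suppose also that on all large tori $g$ has Pfaffian bound $\gamma2^{-hd}$. If $b$ is large and $\|V\|_h\le1$, then*

$$\mu_g*e^V=e^{\beta L\,w+V+V'},\qquad4^h|w|+\|V'\|'_h\le\frac Cb\|V\|_h .\tag{2.5}$$

*The number $w$ and the interaction $V'$ are holomorphic in $V$ and in any parameters on which $g$ depends holomorphically. They are defined also for infinite periods. Sending a period $\ell$ to infinity changes them by at most $Ce^{-\kappa2^{-h}\ell/4}$ in the norm (2.5).*

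*Proof.* We use the tree formula [14]. It expresses the $n$th cumulant of $V$ as a sum over trees on $n$ labelled vertices. Each tree line contracts one leg at each of its ends. The remaining legs are convolved with the covariance $(u_i\cdot u_j)g$, where $u_i$ is a unit vector attached to vertex $i$. The result is averaged over these vectors with a probability measure.

On a torus a tree line is a signed sum over images. Since $V$ is even, this sum and the integral over the position of the attached subtree combine into an integral over the plane. The result is again an interaction, in which the tree lines carry the plane covariance. The torus enters only through the Pfaffian.

Give each leg the weight $2^{-hd}$, and let $4^h\Phi(z)$ be (2.4) with $z$ in place of $b$. The extent of a tree is at most the sum of the extents of its vertices and lines. Each line has weighted integral at most $\Lambda=C4^h$. Put $z=b/\sqrt2+\gamma\le3b/4$. A vertex of degree $n_i$ contributes at most

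$$\Phi^{(n_i)}(z)\le n_i!\,(4/b)^{n_i}\Phi(b).$$

There are $(n-2)!/\prod(n_i-1)!$ trees with given degrees, and the sum of $\prod n_i$ over all degree sequences is at most $8^{n-1}$. So the term of order $n\ge2$ is bounded by $\Phi(b)[128\Lambda\Phi(b)/b^2]^{n-1}$. The first-order term minus $V$ is bounded by

$$\Phi(z)-\Phi(b/\sqrt2)\le4\gamma\Phi(b)/b .$$

This proves convergence, holomorphy and (2.5).

Sending $\ell$ to infinity changes a rescaled Pfaffian entry at separation $x$ by at most $Ce^{-\kappa2^{-h}(\ell-|x|)/4}$. Interpolate linearly between the two covariances and differentiate the Pfaffian. By the third fact above, this gives one such factor times a Pfaffian bound with a larger $\gamma$. The unused quarter of the exponential weight absorbs $e^{\kappa2^{-h}|x|/4}$, and the same summation applies. ∎

### C. Reduction to a two-component field

Assume case (ii). Since the zero of $\det M$ is simple, $M(0)$ has real unit left and right null vectors $w_L,w_R$, unique up to sign. With a suitable sign, $w_L^TM(k)w_R=iv_0k+O(k^2)$ with $v_0>0$. Let $\Pi$ be the $2p\times2$ matrix with columns $(w_L,0)$ and $(0,w_R)$. In terms of Pauli matrices,

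$$K(0)\Pi=0,\qquad\Pi^TD(q)\Pi=i\omega+v_0k\sigma_1+O(k^2).$$

Fix a small $f_0>0$ and put

$$f=f_0e^{-\omega^2},\qquad G_{\rm uv}=(D+f\,\Pi\sigma_2\Pi^T)^{-1}.$$

The inverse exists for real $\omega\neq0$, because the matrix is $i\omega$ plus a Hermitian one. At $\omega=0$ the added term replaces $M$ by $M+f_0w_Lw_R^T$. Its determinant is proportional to $iv_0k+f_0+O(k^2+f_0|k|)$ near $k=0$, and for small $f_0$ it vanishes nowhere.

Let $J$ be the matrix $K$ for $M=1$. Then $G_{\rm uv}-(i\omega+J)^{-1}$ is holomorphic and $O((1+|\omega|)^{-2})$ in a strip around the real $q$. By a contour shift and the three facts above, $G_{\rm uv}$ satisfies the hypotheses of Lemma 1 with $h=0$ for undifferentiated legs.

Following the idea of Gaussian block spins [15], define $\varphi=e^{-\omega^2}\Pi^T\psi+\eta$, where $\eta$ is an independent field of covariance $f_0^{-2}f\sigma_2$. The covariance of $\varphi$ is

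$$G=e^{-2\omega^2}\Pi^TD^{-1}\Pi+f_0^{-2}f\sigma_2.\tag{2.6}$$

Being a smeared thermal field plus $\eta$, the field $\varphi$ has Pfaffian bounds uniform in the torus. Put

$$T=f_0G_{\rm uv}\Pi\sigma_2,\qquad S=f_0e^{\omega^2}\sigma_2-f_0\sigma_2\Pi^TT .$$

Multiplying out gives

$$TG=e^{-\omega^2}D^{-1}\Pi,\qquad SG=1,\qquad D^{-1}=G_{\rm uv}+T(q)G(q)T(-q)^T .$$

Thus $\psi-T\varphi$ is independent of $\varphi$ and has covariance $G_{\rm uv}$. From $G_{\rm uv}(0)\Pi=\Pi\sigma_2/f_0$ and the resolvent expansion,

$$T(0)=\Pi,\qquad S(q)=i\omega+v_0k\sigma_1+O(|q|^2).\tag{2.7}$$

We integrate $\psi-T\varphi$ by Lemma 1, using larger values of $b$ and $\kappa$, and then substitute the exponentially decaying kernel $T$. For any given $b$, small $\kappa$ and sufficiently small $t$ this yields

$$\langle e^{V_t}\rangle_{D^{-1}}=e^{\beta Lw_{\rm uv}}\langle e^{W_t(\varphi)}\rangle_G,\qquad\|W_t\|_0\le C(b)|t|,$$

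with $w_{\rm uv}$ and $W_t$ holomorphic in $t$. The mass term of the Proposition is

$$H_1=\tfrac12\psi\,\Pi\sigma_2\Pi^T\psi.\tag{2.8}$$

### D. Scale decomposition

For a complex number $m$ and a pair $a=(a',a'')$ of complex symmetric $2\times2$ matrices, put

$$Q_{m,a}=m\sigma_2+i\omega a'+a''\sin k,\qquad S_{m,a}=S+Q_{m,a}.$$

Whenever $S_{m,a}^{-1}$ has the bounds established below,

$$\langle e^{W_t}\rangle_G=\prod_q\det(GS_{m,a})^{1/2}\,\big\langle e^{W_t+\frac12\varphi Q_{m,a}\varphi}\big\rangle_{S_{m,a}^{-1}}.\tag{2.9}$$

This is the usual change of Gaussian weight. For polynomial integrands it follows by truncating the Fourier modes, since $G$ decays like $e^{-\omega^2}$. The Pfaffian bounds extend it to exponentials.

We regularize by a momentum-dependent mass:

$$R_h=r2^{-h}\sigma_2\exp[-4^h(\omega^2+4\sin^2\tfrac k2)],\qquad G_h=(S_{m,a}+R_h)^{-1}.$$

Set $g_0=G_0$ and, for $h\ge1$, $g_h=G_h-G_{h-1}$ and $g_h^*=S_{m,a}^{-1}-G_{h-1}$. Then

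$$S_{m,a}^{-1}=g_0+\dots+g_{h-1}+g_h^* .$$

Choose small positive constants $q_0,r,\delta,\kappa$, in this order, and let $|a|<\delta$. We claim that $g_h$ satisfies the hypotheses of Lemma 1, uniformly in $h$, on the disc $|m|<\delta2^{-h}$. The same holds for $g_h^*$ on

$$\mathcal D_h=\{\delta2^{-h-2}<|m|<\delta2^{-h},\ |{\rm Im}\,m|<\delta|m|\}.$$

To see this, let both components of ${\rm Im}\,q$ be at most $2\kappa2^{-h}$ in modulus. For real $q$ and $\mu$, the inverse of $i\omega+v_0k\sigma_1+\mu\sigma_2$ has norm $(\omega^2+v_0^2k^2+\mu^2)^{-1/2}$. If $\mu\sigma_2=R_h(q)$, this is at most $C/(|q|+r2^{-h})$ with $C$ independent of $r$. For $|{\rm Re}\,q|\le q_0$, the matrix $S_{m,a}+R_h$ differs from this model, evaluated at ${\rm Re}\,q$, by

$$O(|q|^2)+O(\delta)(|q|+2^{-h})+O(\kappa2^{-h}).$$

For $|{\rm Re}\,q|\ge q_0$, Eq. (2.6) gives $\|S^{-1}\|\le C|e^{-\omega^2}|$. A Neumann series in each region gives $\|G_h\|\le C2^h$. Taking $\mu={\rm Re}\,m$ instead gives $\|S_{m,a}^{-1}\|\le C2^h$ on $\mathcal D_h$.

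Now $g_h=G_h(R_{h-1}-R_h)G_{h-1}$ and $g_h^*=S_{m,a}^{-1}R_{h-1}G_{h-1}$. Therefore

$$\|g_h(q)\|,\ \|g^*_h(q)\|\le C2^he^{-c4^h|{\rm Re}\,q|^2}.$$

For $g_0$ this bound comes from the decay of $S^{-1}$. A contour shift gives the pointwise bounds, and Gram's inequality gives the Pfaffian bounds for $\beta,L\ge2^h$. This proves the claim.

### E. The renormalized mass

**Lemma 2.** *Every interaction $V'(\varphi)$ can be rewritten, by a linear rule, as $\frac12\varphi Q_{\nu,\zeta}\varphi+U$, where all terms of $U$ have total dimension at least 3 and*

$$b^2(2^{h+1}|\nu|+|\zeta|)+\|U\|_{h+1}\le C\|V'\|'_h .$$

*Proof.* Since $d\ge\frac12$, one has $\|V'\|_{h+1}\le4\|V'\|'_h$. The only terms of dimension below 3 are of the types $\varphi\varphi$, $\varphi\partial\varphi$ and $\varphi^4$. Expand their legs about the position of the first leg by Taylor's formula, moving first in space and then in time, with a remainder of dimension 3. This costs at most two powers of $|y|$. The spare exponential weight converts each into $C2^h$, which the extra derivative compensates in (2.4).

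The local term $\varphi^4$ vanishes because $\varphi$ has two components. In the local terms $\varphi_i\partial\varphi_j$, the forward difference can be replaced by the symmetric one up to a term of dimension 3. The part antisymmetric in $i,j$ then integrates to zero. What remains is $\frac12\varphi Q_{\nu,\zeta}\varphi$. ∎

We now work on the plane and treat $m$ as an independent variable in the disc $|m|<\delta2^{-h}$. An interaction at scale $h$ is written as

$$V=\tfrac12\varphi\,Q_{\nu_0+\nu_1m+\tilde\nu(m),\ \zeta_0+\tilde\zeta(m)}\,\varphi+U(m),$$

where $\tilde\nu=O(m^2)$, $\tilde\zeta=O(m)$ and $U$ are bounded holomorphic functions on the disc. Split it into $V^\parallel=(\nu_0,\nu_1,\zeta_0)$ and $V^\perp=(\tilde\nu,\tilde\zeta,U)$, with norms

$$|V^\parallel|_h=b^2(2^h|\nu_0|+\delta|\nu_1|+|\zeta_0|),$$

$$|V^\perp|_h=b^2\big(2^h\sup|\tilde\nu|+\sup|\tilde\zeta|\big)+\sup\|U\|_h .$$

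By Cauchy's estimates, their sum $|V|_h$ is equivalent to $\sup_m\|V\|_h$, uniformly in $h$ and $b$. The Schwarz lemma and the restriction on dimensions give

$$|V^\parallel|_h\le|V^\parallel|_{h+1},\qquad|V^\perp|_{h+1}\le\tfrac12|V^\perp|_h.\tag{2.10}$$

By Lemmas 1 and 2, integrating $g_h$ gives the recursion

$$V_{h+1}=V_h+\mathcal N_h(V_h),\qquad\mathcal N_h(0)=0 .$$

By (2.5) and Cauchy's estimate, $\mathcal N_h$ is Lipschitz from $|\cdot|_h$ to $|\cdot|_{h+1}$ on a fixed ball, with constant $\theta=C/b$. We fix $b$ so that $\theta$ is small.

Let $(\nu_W,\zeta_W,U_W)$ be the decomposition of $W_t$ from Lemma 2, and take $V_0^\perp=(0,0,U_W)$. As in the standard construction of a stable manifold, we solve

$$V_h^\parallel=-\sum_{l\ge h}\mathcal N_l^\parallel(V_l),\qquad V_h^\perp=V_0^\perp+\sum_{l<h}\mathcal N_l^\perp(V_l)\tag{2.11}$$

in the norm $\sup_h2^{h/2}|V_h|_h$. By (2.10), the Lipschitz constant of the right-hand side is at most

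$$\theta\sup_h2^{h/2}\Big(\sum_{l\ge h}2^{-l/2}+\sum_{l<h}2^{-(h-l-1)}2^{-l/2}\Big)\le9\theta .$$

So for small $t$ there is a unique small solution. It obeys the recursion, is holomorphic in $(t,a)$, vanishes at $t=0$, and satisfies

$$|V_h|_h\le2\cdot2^{-h/2}|V_0^\perp|_0,\qquad|V_0^\parallel|_0\le8\theta|V_0^\perp|_0.\tag{2.12}$$

Write $V_0^\parallel=(\nu_0,\nu_1,\zeta_0)(t,a)$. The initial interaction $V_0$ equals the one required in (2.9) exactly when

$$a=\zeta_0(t,a)-\zeta_W(t),\qquad m=\frac{\nu_0(t,a)-\nu_W(t)}{1-\nu_1(t,a)}.\tag{2.13}$$

Since $\zeta_0(0,a)=0$ for all $a$, the implicit function theorem gives holomorphic solutions $a(t)$ and $m(t)$ that vanish at $t=0$. This defines the renormalized mass.

These functions are real for real $t$. Consider the operation that conjugates a kernel, reflects time, and multiplies by $(-1)^{n/2}$ and by $-1$ for each time derivative. Hermiticity makes $V_t$ and $W_t$ invariant. The operation commutes with the constructions of Lemmas 1 and 2 once $(m,a)$ is replaced by $(\bar m,\bar a)$, and it sends $Q_{\nu,\zeta}$ to $Q_{\bar\nu,\bar\zeta}$. Reality follows from uniqueness in (2.11) and (2.13).

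Finally, let only $t_1$ be nonzero. Then $W_t$ is quadratic, so $|V_0^\perp|_0\le Cb^2|t_1|$, and (2.12) gives $|\nu_0|\le C\theta|t_1|$. Also $\nu_W=-t_1+O(t_1^2)$, because $T(0)=\Pi$. Hence $\partial m/\partial t_1=1+O(\theta)\ne0$ at $t=0$.

## III. The ground-state properties

### A. The partition function

Let $t$ be real and small, with $m=m(t)\neq0$ and $a=a(t)$. Choose $h_*$ such that $\frac13\le2^{h_*}|m|/\delta\le\frac23$. In (2.9) we integrate $g_0,\dots,g_{h_*-1}$ and then $g^*_{h_*}$.

This is a finite number of Lipschitz steps. By the last assertion of Lemma 1, the interactions on a large torus are exponentially close to those on the plane. They therefore stay in the domain of that lemma, and

$$\ln Z=N\ln\big(2\cosh\tfrac\beta2\big)+\frac12\sum_q\ln F(q)+\beta L\Big(w_{\rm uv}+\sum_{h<h_*}w_h+w_*\Big).\tag{3.1}$$

The numbers $w_h$ and $w_*$ are the constants produced by the steps. The first term is $\ln Z$ for the matrix $J$. The function $F$ collects the rest of $Z(0)$ and the determinant in (2.9):

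$$F=\frac{\det D\,\det S_{m,a}}{\det(i\omega+J)\det S}=-\frac{e^{-2\omega^2}\det S_{m,a}}{f_0^2\det[G_{\rm uv}(i\omega+J)]}.\tag{3.2}$$

Here we used $\det S=-f_0^2e^{2\omega^2}\det(G_{\rm uv}D)$, so the massless determinants cancel.

The function $F$ is even, holomorphic and nonzero in a strip of width $c|m|$. It equals $1+O(\omega^{-2})$ at large $\omega$, since $K$, $J$ and $\sigma_2$ are traceless. Thus $\ln F$ is single valued and decays at both ends. By Poisson summation, its sum has exponentially small finite-size corrections too.

Sending first $\beta$ and then $L$ to infinity in (3.1), we obtain

$$|\ln Z+\beta E^\pm|\le C_t\beta Le^{-c|m|\beta},\qquad|E^\pm-Ne|\le C_tLe^{-c|m|L}.\tag{3.3}$$

Here $c$ does not depend on $t$, while $C_t$ and the minimal periods are locally bounded where $m\ne0$. The limit is

$$-pe=\frac p2+\frac12\int\frac{d^2q}{(2\pi)^2}\ln F+w_{\rm uv}+\sum_{h<h_*}w_h+w_*,\tag{3.4}$$

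with all constants evaluated on the plane. It is also the energy per site of the spin ring, because one Majorana operator changes the parity of a state at a bounded cost in energy.

### B. The energy gap

The first estimate in (3.3) says that at fixed $L$

$${\rm Tr}\,e^{-\beta(H^\pm-E^\pm)}=1+O(\beta e^{-c|m|\beta}).$$

Hence each ground state is unique and $\Delta_L\ge c|m|$.

For the upper bound, let $\frac12\varphi\Sigma\varphi$ be the quadratic part of the interaction left after the last step. Gaussian integration by parts gives the interacting two-point function

$$\langle\varphi\varphi\rangle=S_{m,a}^{-1}+S_{m,a}^{-1}\Sigma S_{m,a}^{-1}.$$

By (2.4) and (2.12), $\|\Sigma(q)\|\le C|m|^{3/2}$ for $|q|\le|m|$ on large tori. Since $S_{m,a}(0)=m\sigma_2$, at the smallest allowed $q$ we get $\|\langle\varphi\varphi\rangle\|\ge1/(2|m|)$.

The interaction does not involve $\eta$, so relation (2.6) also connects the interacting two-point functions of $\varphi$ and $\psi$. Thus $\|\langle\psi\psi\rangle(q)\|\ge1/(3|m|)$ for small $m$. As $\beta\to\infty$, this matrix tends to the time integral of a ground-state correlation of two bounded odd operators. That integral is at most $C/\Delta_L$. This proves (2.2).

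Part (i) of the Proposition is the special case with a single step. There $D^{-1}$ has all the properties of $G_{\rm uv}$, and $F=\det D/\det(i\omega+J)$. Lemma 1 then gives the analyticity of $e$, and gives (3.3) with a constant in place of $|m|$.

### C. The ground-state energy

We regard the right-hand side of (3.4) as a function of the independent variables $(m,t)$, with $a=a(t)$. By (2.5) and (2.12), $w_h$ is holomorphic for $|m|<\delta2^{-h}$, $w_*$ is holomorphic on $\mathcal D_{h_*}$, and

$$|w_h|\le C2^{-5h/2},\qquad|w_*|\le C2^{-5h_*/2}.\tag{3.5}$$

Up to a function holomorphic near $(m,t)=0$, the integral of $\ln F$ equals the integral of $\ln(-\det S_{m,a})$ over the disc $|q|\le q_0$. By (2.7),

$$-\det S_{m,a}=m^2+\mathcal B(q)+O(|m||q|^2+|q|^3),$$

where $\mathcal B=-\det[i\omega(1+a')+k(v_0\sigma_1+a'')]$ is a quadratic form close to $\omega^2+v_0^2k^2$.

Replacing the determinant by $m^2+\mathcal B$ changes the logarithm by $O(|q|)$. We integrate this error over the shells $2^{-h-1}q_0<|q|\le2^{-h}q_0$ with $h<h_*$, and over the remaining inner disc. The results are holomorphic on the same domains as $w_h$ and $w_*$, and they are $O(2^{-3h})$ and $O(2^{-3h_*})$. We absorb them into $w_h$ and $w_*$.

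In polar coordinates write $\mathcal B(q)=s^2\mathcal B_\vartheta$. Then

$$\int_0^{q_0}s\ln(m^2+s^2\mathcal B_\vartheta)\,ds=-\frac{m^2\ln m^2}{2\mathcal B_\vartheta}+\text{holomorphic}.$$

This gives the term $\Gamma m^2\ln|m|$ of (2.1), with

$$\Gamma(t)=\frac1{8\pi^2p}\int_0^{2\pi}\frac{d\vartheta}{\mathcal B_\vartheta},\qquad\Gamma(0)=\frac1{4\pi pv_0}>0 .$$

For real $t$ the number $\Gamma$ is real, because $\mathcal B(\omega,-k)=\overline{\mathcal B(\omega,k)}$.

Let $\pi_h$ be the Taylor polynomial of $w_h$ of degree 2 in $m$. By (3.5), its coefficient of $m^l$ is $O(2^{(l-5/2)h})$. Hence $\sum_{h\ge0}\pi_h$ is holomorphic near $(m,t)=0$, and we include it in $e_{\rm reg}$. What remains is

$$-p\rho=\sum_{h<h_*}(w_h-\pi_h)-\sum_{h\ge h_*}\pi_h+w_* .$$

Since $|w_h-\pi_h|\le C2^{-5h/2}(2^h|m|)^3$, all three terms are $O(2^{-5h_*/2})$ on $\mathcal D_{h_*}$. The set $\mathcal D_{h_*}$ contains a disc of radius $c|m(t)|$ about $m(t)$. Substituting $m=m(t')$ completes the proof of the Proposition. Where $m=0$, Eq. (2.1) holds by continuity of $e$.

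## IV. Quantum phase transitions

### A. The free chain

At $\lambda=0$ the chain (1.1) has the form $H_0$ with

$$(MB)_n=(\Omega+\Delta\Omega_n)B_n-I^x_{n-1}B_{n-1}-I^y_nB_{n+1}.$$

In the expansion of the Bloch determinant only the two cyclic permutations depend on $k$. Therefore

$$\det M(k)=P(\Omega)-Xe^{-ik}-Ye^{ik}.\tag{4.1}$$

Here $P$ is a real monic polynomial of degree $p$, which depends on the exchanges only through the products $I^x_nI^y_n$.

Since $|X|\neq|Y|$, real zeros of (4.1) occur only at $k=0$ or $k=\pi$, never at both, and they are simple in $k$. The critical fields are the real roots of

$$P(\Omega)=\pm(X+Y).\tag{4.2}$$

For $I_n^y=0$ this is Pfeuty's condition [2]. The multiplicities of the roots add up to at most $2p$. A zero at $k=\pi$ is moved to $k=0$ by changing the sign of $\psi$ in every second cell, which preserves the periodicity of even Hamiltonians.

Near a critical point only one singular value of $M(k)$ is small. By (4.1), the free gap is therefore comparable to $|P\mp(X+Y)|$.

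For even $N$, the singular value decomposition shows that the free ground state has the parity ${\rm sign}\det M$, where $M$ is the full $N\times N$ matrix. The factors with momenta $\pm k$ pair off. So the parity is $+1$ for $H^+$ and ${\rm sign}[P^2-(X+Y)^2]$ for $H^-$.

Suppose now that $I^x_nI^y_n\ge0$ for all $n$. Replacing both exchanges on each bond by $\sqrt{I^x_nI^y_n}$ leaves $P$ unchanged. After this replacement $P=\det M(\pi/2)$ with $M(\pi/2)$ Hermitian. Thus $P$ has only real roots $r_i$, and

$$(P'/P)'=-\sum_i(\Omega-r_i)^{-2}<0 .$$

Consequently every real root of (4.2) is simple or double, and a double root is a strict local maximum of $|P|$.

### B. The interacting chain

We prove Theorem 1. At a free critical field, apply part (ii) of the Proposition. Let $t$ consist of $t_1$, $\lambda$ and the deviations of all parameters in (1.1).

For $\lambda=0$ the set $\{m\ne0\}$ is dense, since $\partial m/\partial t_1\neq0$, and the free gap is continuous. So (2.2) gives

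$$c\,|P\mp(X+Y)|\le|m|\le C\,|P\mp(X+Y)|\qquad(\lambda=t_1=0).\tag{4.3}$$

In particular, $m$ vanishes in $\Omega$ with the same multiplicity $j_0$ as the root of (4.2). By Rouché's theorem, for small $\lambda$ the function $\Omega\mapsto m$ has exactly $j_0$ complex zeros in a fixed small disc.

The rest of a bounded interval of fields is covered by finitely many neighborhoods of type (i). For large $|\Omega|$, part (i) applies to $H/|\Omega|$ as a perturbation of $\pm\sum s_n^z$. Hence one $\lambda_0$ serves the whole real line and all nearby couplings. The real zeros of the functions $m$ have total multiplicity at most $2p$, and $e$ is analytic elsewhere.

At a real zero of multiplicity $j$ write $m=m_j\epsilon^j(1+O(\epsilon))$. Then (2.1) gives (1.2) with $\mathcal A=j\Gamma m_j^2$. Indeed, $\rho$ is holomorphic and $O(|\epsilon|^{5j/2})$ in a disc of radius $c|\epsilon|$ about $\Omega$. Cauchy's estimate bounds its derivatives, and $5j/2\ge2j+\frac12$. This proves (a).

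The gap bounds in (b) follow from the Proposition. For large $L$ the ground states of $H^\pm$ remain unique along any compact path of noncritical parameters, so their parities are constant along it. Near a free critical point we may take the sets $\{m>0\}$ and $\{m<0\}$ to be connected. They contain the free chains with $M$ replaced by $M+t_1w_Lw_R^T$, for which $\det M(0)$ changes sign with $t_1$.

It follows that the ground state of $H^+$ is always even, and so is a state of the spin ring. The ground state of $H^-$ is a state of the spin ring exactly when it is odd, and its parity changes exactly when $m$ changes sign. Together with (3.3) this proves (b). It also shows that at $\lambda=0$ the Ising phase is $|P|<|X+Y|$.

Under the sign condition of (c) we have $j_0\le2$, and hence $j\le2$. A double zero is then the only zero in its disc. The phase on both sides of it is therefore the phase near a maximum of $|P|$, which is the Ising phase.

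The chain is paramagnetic for large $|\Omega|$ and is in the Ising phase at a real root of $P$. Thus $n_2$ is even and at least 2. This proves (1.3) and Theorem 1.

### C. All admissible sequences occur

We prove Theorem 2. Wherever $P\mp(X+Y)$ has a nonzero gradient in the free parameters, (4.3) shows that at $\lambda=t_1=0$ the mass equals $P\mp(X+Y)$ times a nonvanishing analytic function.

Start from the Ising chain

$$I_n^x=2^{1/p},\qquad I^y_n=0,\qquad\Delta\Omega_n=2\cos\frac{(2n-1)\pi}{2p}.$$

Then $X=2$, and $P$ is a Chebyshev polynomial: $P(2\cos\vartheta)=2\cos p\vartheta$. Equation (4.2) has the simple roots $\pm2$ and the $p-1$ double roots $z_i=2\cos(i\pi/p)$, $i=1,\dots,p-1$.

Near $z_i$ the mass has a nondegenerate extremum in $\Omega$. Its value $\mu_i$ is analytic in $(\Delta\Omega_1,\dots,\Delta\Omega_p,\lambda)$. At the starting point $\mu_i=0$, and $\partial\mu_i/\partial\Delta\Omega_n$ equals $(z_i+\Delta\Omega_n)^{-1}$ times a nonzero factor that depends only on $i$. This Cauchy matrix has rank $p-1$.

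By the implicit function theorem, for every small $\lambda$ the fields $\Delta\Omega_n$ can be adjusted to give the $\mu_i$ any small values. So at each $z_i$ we may independently produce no real zero, one double zero, or two simple zeros. The two outer simple zeros persist. This gives every pair in (1.3).

For the second assertion take $I^x_n=1$, and $I^y_n=0$ for even $n$ and for $n=p$. Then $X=1$ and $Y=0$. The polynomial $P$ is the product over odd $n<p$ of

$$(\Omega+\Delta\Omega_n)(\Omega+\Delta\Omega_{n+1})-I^y_n,$$

times $\Omega+\Delta\Omega_p$ if $p$ is odd. These factors are arbitrary real monic polynomials of their degrees. We may therefore choose $P=\Omega^p+1$.

The factors are then coprime, so the map from the parameters to the $p$ lower coefficients of $P$ has full rank. Since $P-X=\Omega^p$, the same is true of the map to the first $p$ Taylor coefficients of $m$ at $\Omega=0$. For small $\lambda$ and any $j\le p$ we can thus make the first $j$ coefficients vanish while the next one does not. By Theorem 1 the transition at $\Omega=0$ has order $2j$.

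## V. Concluding remarks

We have determined the quantum phase transitions of regularly alternating Ising and XY chains with an arbitrary weak symmetric interaction. First, the bound $2p$ of Ref. [4] does not depend on the exact solution, and it holds with multiplicities. Second, when the exchanges on a bond never have opposite signs, the two singularities found there for periods 2 and 3 are the only possible ones, for every period and every such interaction. The fourth-order transition survives as a tangency of the field axis to the analytic critical surface $m=0$. Third, the restrictions (1.3) are the only ones, and exchanges of opposite sign give all even orders up to $2p$.

The results have three limitations. The threshold $\lambda_0$ is not explicit and depends on the period and the couplings. The case $|X|=|Y|$ is excluded, because two Majorana fields become massless together and a marginal quartic term survives. Finally, we have identified the phases by their ground-state degeneracy, and the exponents of the magnetization $m^x$ are not treated here.
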